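\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{natbib,times,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newcommand{\DCWD}{\textsc{DCWD}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Scan}{\mathrm{Scan}}
\newcommand{\eps}{\varepsilon}

\title{Tight Approximation for Multiwinner Elections\\ with Independent Diversity Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study committee elections with a submodular objective in which the candidates form nested groups, each with an arbitrary list of acceptable numbers of seats. Bredereck et al.\ left the approximability of this problem open. Let $\rho_0=1-1/e$ and $\rho_d=1-e^{-\rho_{d-1}}$. We show that $\rho_d$ is the exact approximation threshold when the groups are nested to depth $d$; for disjoint groups it is $\rho_1\approx0.4685$. Exceeding $\rho_d$ is NP-hard, even for the Chamberlin--Courant rule. The ratio $\rho_d-\eps$ is attainable in polynomial time for all coverage objectives, including Chamberlin--Courant and Proportional Approval Voting, and in quasi-polynomial time for all monotone submodular objectives. For the latter we also obtain a constant ratio in polynomial time. Our algorithms meet all the constraints exactly.
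\end{abstract}

\section{Introduction}

We consider the task of electing a committee of high score when each group of candidates comes with a list of acceptable numbers of seats. These lists may have gaps, as in the following example.

A university elects a senate of $k$ members and wants each employee to be well represented. Each department must either stay out of the senate or send a delegation of three to five people. Departments belong to faculties, and each faculty must hold an even number of seats, because its senators serve in pairs. Under such rules one cannot improve a senate by replacing one person at a time. Even a promising partial senate may have no good completion of size exactly $k$.

In the model of \citet{BFILS}, this is an election with a \emph{$1$-laminar} labeling and \emph{independent} constraints. They solve such elections exactly for separable objectives. For submodular objectives they give a $1/2$-approximation when all the lists are intervals, and they leave the case of arbitrary lists as the one open entry in their table of results. With intervals, the feasible committees are the bases of a matroid, so the optimal ratio $1-1/e$ follows from the work of \citet{CCPV}. With arbitrary lists this structure disappears. To the best of our knowledge, no constant ratio was known even for disjoint groups, and for bounded depth no hardness was known beyond $1-1/e$.

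It turns out that the answer depends on the \emph{depth} $d$ of the labeling, that is, on the largest number of groups to which a candidate belongs. Define
\[
\rho_{-1}=1,\qquad \rho_d=1-e^{-\rho_{d-1}}\quad(d\ge0).
\]
Thus $\rho_0\approx0.6321$, $\rho_1\approx0.4685$, and $\rho_2\approx0.3741$. Since $1/(1-e^{-x})\ge1/x+1/2$ for $x>0$, we have $\rho_d\le2/(d+3)$. Our contributions are as follows, where $d\ge1$ and $\eps>0$ are fixed and $m$ is the number of candidates.
\begin{enumerate}
\item We give a polynomial-time $(\rho_d-\eps)$-approximation for coverage objectives, which include the Chamberlin--Courant rule and Proportional Approval Voting (Theorem~\ref{thm:cov}).
\item For all monotone submodular objectives, we reach $\rho_d-\eps$ in time $m^{O(\log(k+1))}$ (Theorem~\ref{thm:qp}). In polynomial time we reach $1/(d+\frac e{e-1})-\eps$, which for small $\eps$ exceeds $\rho_d/2$ (Theorem~\ref{thm:poly}).
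\item We show that the ratio $\rho_d+\eps$ is NP-hard to achieve, even for Chamberlin--Courant (Theorem~\ref{thm:hard}). As $\rho_1<1/2$, the guarantee of Bredereck et al.\ cannot be extended to independent constraints.
\item For unbounded depth, where no constant ratio is possible unless $\mathrm P=\mathrm{NP}$, we relate the problem to submodular orienteering. Under the assumptions used for that problem, the best quasi-polynomial-time ratio is $\Theta(\log\log m/\log m)$ (Theorem~\ref{thm:deep}).
\end{enumerate}
We do not know whether $\rho_d-\eps$ can be reached in polynomial time for submodular objectives that are not coverage functions. Table~\ref{table} collects the results.

\section{The Model}

We write $[n]=\{1,\dots,n\}$ and $f(X|S)=f(X\cup S)-f(S)$.

\paragraph{General Model}
Let $C$ be a set of $m$ candidates and let $L$ be a set of labels. Each label $\ell$ is held by a nonempty set $C_\ell$ of candidates and has a set $b(\ell)\subseteq\{0,\dots,m\}$ of allowed cardinalities. A committee $S\subseteq C$ is \emph{diverse} if $|S\cap C_\ell|\in b(\ell)$ for each $\ell\in L$.

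\begin{definition}[\textsc{Diverse Committee Winner Determination} (\DCWD)]
Given the above data, an integer $k$, and an objective function $f$, find a diverse committee of size $k$ that maximizes $f$.
\end{definition}

\paragraph{Objective Functions}
All our objectives are monotone and submodular, satisfy $f(\emptyset)=0$, and are accessed through value queries. We use two standard facts. Let $O_A=\bigcup_{i\in A}O_i$ for a family $(O_i)_{i\in U}$ of sets. Then $\sum_{i\in A}f(O_i|S)\ge f(O_A)-f(S)$ for all $A$ and $S$. Further, if a random set $A$ contains each $i\in U$ with probability $\eta$, then $\E f(O_A)\ge\eta f(O_U)$.

A \emph{coverage function} has the form $f(S)=\sum_{X\subseteq C}w_X\mathbf 1[S\cap X\ne\emptyset]$ with all $w_X\ge0$. Our algorithms do not need to know the weights. This class is closed under nonnegative combinations and under passing from $f$ to $f(\cdot|S)$.

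\begin{example}
Under the Chamberlin--Courant rule (CC), a voter contributes $m-j$ points if her favorite committee member is in position $j$ of her ranking. This is the number of proper prefixes of the ranking that meet the committee. Under Proportional Approval Voting (PAV), a voter who approves $j$ members contributes $1+\frac12+\dots+\frac1j=\int_0^1(1-(1-x)^j)\,dx/x$. Here $1-(1-x)^j$ is the probability that the committee meets a random subset of her ballot that keeps each candidate independently with probability $x$. So both objectives are coverage functions.
\end{example}

\paragraph{Label Structures}
We assume throughout that the labeling is \emph{$1$-laminar}: any two sets $C_\ell$ are disjoint or nested. Its \emph{depth} $d$ is the largest number of labels held by one candidate. We arrange the labels in a tree by inclusion, breaking ties arbitrarily. We add a root that holds all the candidates and has allowed set $\{k\}$, and we attach the candidates as leaves. The tree has height at most $d+1$.

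For a node $x$, let $\K_x(s)$ be the family of $s$-element sets of candidates below $x$ that meet the constraints at $x$ and at its descendants. For a leaf $c$ we have $\K_c(0)=\{\emptyset\}$ and $\K_c(1)=\{\{c\}\}$. For an inner node $x$ and $s\in b(x)$, the family $\K_x(s)$ consists of the unions of sets $S_i\in\K_i(s_i)$, one for each child $i$, with $\sum_is_i=s$. Dynamic programming finds a member of each nonempty family $\K_x(s)$ in polynomial time. We assume that the instance is feasible.

\paragraph{Solvers}
An \emph{$\alpha$-solver} for $x$ is a randomized algorithm that takes an objective $f$ and a size $s\le k$ with $\K_x(s)\ne\emptyset$. It always returns a member of $\K_x(s)$, and the expected value of this member is at least $\alpha$ times the maximum. Leaves have $1$-solvers, and an $\alpha$-approximation for \DCWD{} is an $\alpha$-solver for the root.

In Sections~\ref{sec:cov} and~\ref{sec:sub} we build a solver for an inner node from $\alpha$-solvers for its children, where $0<\alpha\le1$. We write $U$ for the set of children, $s$ for the target size, $O=\bigcup_{i\in U}O_i$ for a fixed optimal set split among the children, and $\OPT=f(O)$. To \emph{guess} a quantity means to try all its values and to keep the best feasible set found. It suffices to analyze the branch in which all the guesses are correct.

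\section{Coverage Objective Functions}\label{sec:cov}

\begin{theorem}\label{thm:cov}
For fixed $d$ and $\eps>0$, \DCWD{} with a coverage objective and depth at most $d$ has a randomized polynomial-time $(\rho_d-\eps)$-approximation.
\end{theorem}

The proof uses three lemmas. The first one holds for all submodular objectives. It says that a natural dynamic program is nearly lossless on a small random set of children.

Given an objective $g$ and a set $A\subseteq U$, order $A$ uniformly at random as $i_1,\dots,i_a$. Let $D_0(0)=\emptyset$, and leave $D_0(r)$ undefined for $r>0$. To compute $D_j(r)$ for $r\le s$, consider each $r'$ such that $D=D_{j-1}(r-r')$ is defined and $\K_{i_j}(r')\ne\emptyset$. Extend $D$ by the output of the solver of $i_j$ for objective $g(\cdot|D)$ and size $r'$. Let $D_j(r)$ be the extension with the largest value of $g$, if there is any. Finally, put
\[
\Scan(g,A)=D_a(|O_A|).
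\]
This entry is always defined, and obtaining it takes one guess among at most $k+1$ values.

\begin{lemma}\label{lem:scan}
Let $A$ contain each member of $U'\subseteq U$ independently with probability $\eta$. Then $\E\,g(\Scan(g,A))\ge\alpha\eta(1-\eta)\,g(O_{U'})$.
\end{lemma}
\begin{proof}
Put $u=|U'|$ and $G=g(O_{U'})$; we may assume $u\ge1$. Run the program on a random order of the whole of $U'$. Let $S_j=D_j(|O_{\{i_1,\dots,i_j\}}|)$ and $\varphi_j=\E g(S_j)$. One of the options for $S_{j+1}$ extends $S_j$ with size $|O_{i_{j+1}}|$, so $\varphi_{j+1}-\varphi_j\ge\alpha\,\E g(O_{i_{j+1}}|S_j)$. Given $i_1,\dots,i_j$ and $S_j$, the child $i_{j+1}$ is uniform on the set $B$ of the remaining $v=u-j$ children. Hence
\[
\varphi_{j+1}\ge\varphi_j+\frac\alpha v\bigl(\E g(O_B)-\varphi_j\bigr)\ge\frac{\alpha G}u+\Bigl(1-\frac1v\Bigr)\varphi_j .
\]
By induction, $\varphi_j\ge\alpha G\,j(u-j+1)/u^2$; the step is the inequality $u+j(v+1)(1-1/v)\ge(j+1)v$. Given $|A|=a$, the output is distributed as $S_a$. As $a$ is binomial, $\E[a(u-a+1)]=u\eta+u(u-1)\eta(1-\eta)\ge u^2\eta(1-\eta)$.
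\end{proof}

We would like to apply Lemma~\ref{lem:scan} to the classes of a random coloring of $U$. These classes are dependent. The next lemma shows that they are almost as likely to cover an element as independent ones would be.

\begin{lemma}\label{lem:color}
Let $t\ge3$ and $\kappa=1+1/(\ln t-1)$. Color the members of a finite set $U$ independently and uniformly with $t$ colors, and let $A_1,\dots,A_t$ be the color classes. For all functions $q_1,\dots,q_t\colon2^U\to[0,\infty)$,
\[
\E\prod_aq_a(A_a)\le\prod_a\bigl(\E\,q_a(A_a)^\kappa\bigr)^{1/\kappa}.
\]
\end{lemma}
\begin{proof}
For a distribution $\nu$ on $[t]$, let $D(\nu)=\sum_a\nu_a\ln(t\nu_a)$. Let $\delta_a$ be the relative entropy of a Bernoulli variable with mean $\nu_a$ with respect to one with mean $1/t$. Put $z_a=t\nu_a$. From $\ln x\le x-1$ we get
\[
\sum_a\delta_a-D(\nu)=\sum_a(1-\nu_a)\ln\frac{1-\nu_a}{1-1/t}\le\sum_a\frac{(z_a-1)^2}{t(t-1)}.
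\]
Let $\phi(z)=z\ln z-z+1$, so that $D(\nu)=\frac1t\sum_a\phi(z_a)$. The ratio $\phi(z)/(z-1)^2=\int_0^1\frac{1-y}{1+y(z-1)}dy$ is decreasing in $z$, and $z_a\le t$. So the right-hand side above is at most $D(\nu)(t-1)/\phi(t)\le D(\nu)/(\ln t-1)$. Thus $\sum_a\delta_a\le\kappa D(\nu)$.

Suppose that $|U|=1$. By continuity we may assume that all $q_a$ are positive. Let $\nu$ be the distribution of the single color, reweighted by $\prod_aq_a(A_a)$. The variational formula for relative entropy gives
\[
\ln\E\prod_aq_a=\sum_a\E_\nu\ln q_a-D(\nu)\le\frac1\kappa\sum_a\bigl(\E_\nu\ln q_a^\kappa-\delta_a\bigr)\le\frac1\kappa\sum_a\ln\E q_a^\kappa .
\]
For larger $U$, fix the colors of all members but one and apply this case. Then use induction for the functions $(\E'q_a^\kappa)^{1/\kappa}$, where $\E'$ averages over the color of that member.
\end{proof}

Our algorithm can afford only a constant number of samples, because each of them costs a guess. The last lemma shows that it cannot overfit to these samples.

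\begin{lemma}\label{lem:dec}
Let $I_1,\dots,I_M$ be $\{0,1\}$-valued variables adapted to a filtration, let $p_j$ be the conditional expectation of $I_j$ given the past, and let $0<\beta\le1/4$. Then
\[
\E\Bigl[1-\prod_j(1-\beta I_j)\Bigr]\le(1+2\sqrt\beta)\,\E\Bigl[1-\prod_j(1-\beta p_j)\Bigr].
\]
\end{lemma}
\begin{proof}
Put $x_j=\beta p_j$, $Y_j=\prod_{h\le j}(1-\beta I_h)$, $Z_j=\prod_{h\le j}(1-x_h)$, and $Q_j=(Y_j-Z_j)^2/Z_j$. The two expectations in the statement equal $\E\sum_jx_jY_{j-1}$ and $\E\sum_jx_jZ_{j-1}$, respectively. Given the past, $Z_j$ is determined, and the expectation of $Q_j$ is
\[
(1-x_j)Q_{j-1}+\beta x_j\frac{1-p_j}{1-x_j}\cdot\frac{Y_{j-1}^2}{Z_{j-1}}\le(1-x_j)Q_{j-1}+2\beta x_j(Q_{j-1}+Z_{j-1}).
\]
Summing over $j$ and using $Q_0=0\le Q_M$, we get $\E\sum_jx_jQ_{j-1}\le4\beta\,\E\sum_jx_jZ_{j-1}$. By the Cauchy--Schwarz inequality, $\E\sum_jx_j(Y_{j-1}-Z_{j-1})\le2\sqrt\beta\,\E\sum_jx_jZ_{j-1}$.
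\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
Fix integers $t\ge3$ and $N\ge4$, and put $\beta=1/N$, $M=tN$, and $\alpha'=\alpha(1-1/t)$. The solver for an inner node has two phases.

\emph{Training.} For $j=1,\dots,M$ we construct an objective $g_j$ and a set $T_j$. Let $R_j$ denote the union of a random subcollection of $T_1,\dots,T_j$ that keeps each set independently with probability $\beta$, and let $\E_R$ denote averaging over this subcollection. Put
\[
g_j(S)=\E_Rf(S|R_{j-1}).
\]
This is a coverage function, and it can be evaluated with at most $2^M$ queries. Draw a fresh set $A$ that contains each child independently with probability $1/t$, and let $T_j=\Scan(g_j,A)$.

\emph{Selection.} Draw a fresh random coloring $A_1,\dots,A_t$ of $U$ and independent uniform indices $j_1,\dots,j_t\in[M]$. Return $W=\bigcup_a\Scan(g_{j_a},A_a)$. This set is feasible, because each child is handled once and $\sum_a|O_{A_a}|=s$.

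\emph{Analysis.} Let $F_j=\E_Rf(R_j)$. Then $F_j-F_{j-1}=\beta g_j(T_j)$ and $g_j(O)\ge\OPT-F_{j-1}$. By Lemma~\ref{lem:scan}, $\E[F_j-F_{j-1}]\ge\frac{\alpha'}M(\OPT-\E F_{j-1})$. Hence $\E F_M\ge(1-e^{-\alpha'})\OPT$.

Fix a set $X$ in the coverage representation of $f$. Let $I_j$ indicate that $T_j$ meets $X$, and let $p_j$ be the probability of this event given the earlier rounds. The coefficient of $w_X$ in $F_M$ is $1-\prod_j(1-\beta I_j)$.

Condition on the whole training phase. Let $q(A)$ be the probability that a new run of $\Scan(g_j,A)$ misses $X$, where $j\in[M]$ is uniform. Each class $A_a$ is distributed like a training set, so $\E q(A_a)=1-\Lambda/t$, where $\Lambda=\beta\sum_jp_j$. Given the coloring, the $t$ runs are independent. As $q^\kappa\le q$, Lemma~\ref{lem:color} shows that $W$ misses $X$ with probability at most $(1-\Lambda/t)^{t/\kappa}\le e^{-\Lambda/\kappa}$. By concavity,
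\[
1-e^{-\Lambda/\kappa}\ge\frac{1-\beta}\kappa\bigl(1-e^{-\Lambda/(1-\beta)}\bigr)\ge\frac{1-\beta}\kappa\Bigl(1-\prod_j(1-\beta p_j)\Bigr).
\]
We take expectations, apply Lemma~\ref{lem:dec}, and sum over $X$ with weights $w_X$. This gives
\[
\E f(W)\ge\frac{1-\beta}{\kappa(1+2\sqrt\beta)}\,(1-e^{-\alpha'})\,\OPT .
\]
For large constants $t$ and $N$, the ratio is at least $1-e^{-\alpha}-\eps/(d+1)$.

There are $M+t$ guesses, so the solver makes polynomially many calls to the solvers of the children, all with coverage objectives. We apply the construction at each of the $d+1$ levels of the tree, starting with $\alpha=1$. The map $\alpha\mapsto1-e^{-\alpha}$ is increasing and $1$-Lipschitz, so the ratio at the root is at least $\rho_d-\eps$.
\end{proof}

\section{Submodular Objective Functions}\label{sec:sub}

The above analysis treats the covered elements one at a time, so it does not apply to general submodular functions. We give two other algorithms.

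\paragraph{Polynomial Time}
Here we scan the color classes one after another.

\begin{theorem}\label{thm:poly}
For fixed $d$ and $\eps>0$, \DCWD{} with a monotone submodular objective and depth at most $d$ has a randomized polynomial-time approximation with ratio $1/(d+\frac e{e-1})-\eps$.
\end{theorem}
\begin{proof}
Draw a random coloring $A_1,\dots,A_t$ of $U$. Let $W_0=\emptyset$ and $W_h=W_{h-1}\cup\Scan(f(\cdot|W_{h-1}),A_h)$, and return $W_t$. This takes $t$ guesses.

Put $U_h=A_h\cup\dots\cup A_t$, $M_h=\E f(O_{U_h}|W_{h-1})$, and $G=\E f(W_t)$. Given the first $h-1$ steps, $A_h$ contains each member of $U_h$ independently with probability $\eta_h=1/(t-h+1)$. So Lemma~\ref{lem:scan} gives $G\ge\alpha\sum_h\eta_h(1-\eta_h)M_h$. The sequence $\eta_h$ is increasing and $M_h$ is nonincreasing. Chebyshev's sum inequality, with weights $\eta_h$, yields
\[
\sum_h\eta_h^2M_h\le\frac{\sum_h\eta_h^2}{\sum_h\eta_h}\sum_h\eta_hM_h\le\frac2{\ln t}\sum_h\eta_hM_h .
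\]
Next, the quantity $\E f(W_{h-1}\cup O_{U_h})$ equals $\OPT$ for $h=1$ and $G$ for $h=t+1$. In step $h$ it drops by at most $\eta_hM_h$, because each member of $U_h$ stays in $U_{h+1}$ with probability $1-\eta_h$. For $t\ge8$ we obtain $G\ge\alpha(1-2/\ln t)(\OPT-G)$. As $t$ grows, the resulting ratio tends to $\alpha/(1+\alpha)$, whose reciprocal is $1/\alpha+1$.

A node of height one imposes only a cardinality constraint, so the greedy algorithm is a $(1-1/e)$-solver for it \citep{NWF}. We apply the above construction at the remaining $d$ levels.
\end{proof}

\paragraph{Quasi-Polynomial Time}
To reach $\rho_d$, we first choose a set for each child independently, ignoring the total size, and then repair the size. The repair is cheap because an integer between $0$ and $k$ can reveal little about most of $q\gg\log k$ independent variables.

\begin{theorem}\label{thm:qp}
For fixed $d$ and $\eps>0$, \DCWD{} with a monotone submodular objective and depth at most $d$ has a randomized $(\rho_d-\eps)$-approximation that runs in time $m^{O(\log(k+1))}$.
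\end{theorem}

We begin with the guesses. Let $U=[n]$ and $\eps<1$, and assume $\OPT>0$. Guess a member of $O$ with the largest individual value, and scale $f$ so that this value is $k$. Then $k\le\OPT\le k^2$. Define
\[
c_i^*=\bigl\lceil f(O_i|O_{[i-1]})\bigr\rceil,\qquad K=\sum_ic_i^*,\qquad q=\bigl\lceil\eps^{-2}(1+\ln(1/\eps))^2\ln(k+1)\bigr\rceil .
\]
At most $k$ of the numbers $c_i^*$ are nonzero, so $\OPT\le K\le2\OPT$.

For each $j\in[q]$, mark the first child at which the prefix sum of $c^*$ reaches $jK/q$. Each marked child forms its own \emph{block}. The maximal intervals of unmarked children form at most $q+1$ further blocks, which we call \emph{light}. The sum of $c^*$ over a light block is at most $K/q$. We guess the blocks and, for each block $J$, the numbers $s_J=|O_J|$ and $K_J=\sum_{i\in J}c_i^*$. There are $m^{O(q)}$ possibilities.

An \emph{entry} is a triple $(i,S,c)$, where $i$ is a child, $S$ is a set of candidates below $i$, and $c\in\{0,\dots,K\}$ is its \emph{cap}. A \emph{plan} consists of one entry $(i,P_i,c_i)$ for each child, such that $P_i\in\K_i(|P_i|)$ and, for each block $J$,
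\[
\sum_{i\in J}|P_i|=s_J,\qquad\sum_{i\in J}c_i=K_J .
\]
In particular, the entries $(i,O_i,c_i^*)$ form a plan $P^*$.

\begin{lemma}\label{lem:repair}
Let $P^1,\dots,P^T$ be plans, and let $\theta_1,\dots,\theta_n$ be independent and uniform in $[T]$. One can couple $\theta$ with a random vector $\theta'\in[T]^n$ so that $\sum_i|P_i^{\theta_i'}|=s$ always holds and
\[
\E\sum_{i\colon\theta_i'\ne\theta_i}c_i^{\theta_i}\le2\eps K .
\]
\end{lemma}
\begin{proof}
A marked child has the same size in all plans, so for such a child we put $\theta_i'=\theta_i$. Let $V$ be the set of unmarked children, and let $J(i)$ be the block of $i$. Take auxiliary independent uniform indices $\tau_J\in[T]$, one for each light block. For $B\subseteq V$, define
\[
\sigma_B=\sum_{i\in B}|P_i^{\tau_{J(i)}}|\in\{0,\dots,k\}.
\]
Note that $\sigma_V$ is a constant. Let $\pi_J^{B,r}$ be the distribution of $\tau_J$ conditioned on $\sigma_B=r$.

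We process $V$ in a uniformly random order. We keep the set $B$ of unprocessed children and a remaining size $r$, starting from $(V,\sigma_V)$. For the next child $i$, draw $\theta_i'$ from $\pi_{J(i)}^{B,r}$, remove $i$ from $B$, and subtract $|P_i^{\theta_i'}|$ from $r$. Given the order, $r$ is distributed as $\sigma_B$ at all times. Indeed, if this holds before a step, then the pair $(r,\theta_i')$ is distributed as $(\sigma_B,\tau_{J(i)})$, so it holds after the step. In particular, $r=0$ at the end, and the total size is $s$.

In the same step, draw $\theta_i$ uniformly from $[T]$, maximally coupled with $\theta_i'$. Conditioned on the past,
\[
\Pr[\theta_i=\tau\ne\theta_i']=\max\{0,\,1/T-\pi_{J(i)}^{B,r}(\tau)\}.
\]
Each $\theta_i$ is uniform given the order and the earlier steps. So the $\theta_i$ are independent of one another and of the order.

We now bound the loss. Fix $B$ and $r$, and let $u=|B|$. The next child is uniform in $B$, and the caps of any one plan sum to at most $K/q$ on a light block. So the expected loss in this step is at most $\frac K{qu}\sum_J\Delta_J$, where $\Delta_J$ is the total variation distance between $\pi_J^{B,r}$ and the uniform distribution. Since the $\tau_J$ are independent, the mutual informations satisfy
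\[
\sum_JI(\tau_J;\sigma_B)\le H(\sigma_B)\le\ln(k+1).
\]
We average over $r$ and use the inequalities of Pinsker and Cauchy--Schwarz to get $\E\sum_J\Delta_J\le\sqrt{(q+1)\ln(k+1)/2}\le\sqrt{q\ln(k+1)}$. By the choice of $q$, the step loses at most $\eps K/(u(1+\ln(1/\eps)))$ in expectation. Thus the steps with $u>\eps|V|$ lose at most $\eps K$ in total. Each child falls into the remaining steps with probability at most $\eps$, independently of $\theta$, so these steps also lose at most $\eps K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qp}]
\emph{The capped objective.} For a set $X$ of entries, let $S(X)$ be the union of their sets and let $c(X)$ be the sum of their caps. Define
\[
\hat f(X)=\min_{Y\subseteq X}\bigl(f(S(Y))+c(X\setminus Y)\bigr).
\]
This function is monotone. It is submodular, because minimizing a submodular function over some of its arguments preserves submodularity \citep[see][]{Lov}. For $|X|\le n$ it can be evaluated in polynomial time by submodular minimization \citep{GLS}.

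We have $\hat f(X)\le f(S(X))$, and adding an entry increases $\hat f$ by at most its cap. We also have $\hat f(P^*)\ge\OPT$, because $f(O_A)\ge\sum_{i\in A}f(O_i|O_{[i-1]})$ for each $A\subseteq U$. Finally, if $X$ has no entry of child $i$, then
\[
\hat f((i,S,c)|X)=\min\Bigl\{c,\ \min_{Y\subseteq X}\bigl(f(S\cup S(Y))+c(X\setminus Y)\bigr)-\hat f(X)\Bigr\}.
\]
As a function of $S$, this is monotone, submodular, and zero at $\emptyset$.

\emph{Choosing the plans.} Let $T=\lceil n/\eps\rceil$. We choose $P^1,\dots,P^T$ in turn by the continuous greedy method. For a uniform $\theta\in[T]^n$, let $X_\tau$ consist of the entries $(i,P_i^{\theta_i},c_i^{\theta_i})$ with $\theta_i<\tau$. Let $X_\tau^{-i}$ be this set without the entry of child $i$, and put $F_\tau=\E_\theta\hat f(X_\tau)$. In step $\tau$, give each entry $e$ of child $i$ the value $v(e)=\E_\theta\hat f(e|X_\tau^{-i})$, and extend $v$ additively to plans. By submodularity, $v(P^*)\ge\OPT-F_\tau$.

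We replace $v$ by its average $\bar v$ over polynomially many fresh samples of $\theta$. There are at most $n2^m(K+1)$ entries, and all the sampled values lie in $[0,K]$. By Hoeffding's inequality, we can therefore ensure that $\E\max_e|v(e)-\bar v(e)|\le\eps K/n$.

For each child $i$, each feasible size, and each cap $c$, call the solver of $i$ on the objective $S\mapsto\bar v(i,S,c)$. Among the plans composed of the returned entries, let $P^\tau$ maximize $\bar v$. It can be found by dynamic programming over sizes and caps in each block. One of these plans has the same sizes and caps as $P^*$. Thus, given the earlier plans,
\[
\E v(P^\tau)\ge\alpha(\OPT-F_\tau)-2\eps K .
\]
Child $i$ has $\theta_i=\tau$ with probability $1/T$. If no other child does, then the increase from $\hat f(X_\tau)$ to $\hat f(X_{\tau+1})$ is the marginal value of its entry with respect to $X_\tau^{-i}$. Some other child does so with probability at most $n/T\le\eps$, and then we lose at most $c_i^\tau$ in this accounting. So $F_{\tau+1}-F_\tau\ge(v(P^\tau)-\eps K)/T$. Solving the recurrence gives
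\[
\E F_{T+1}\ge(1-e^{-\alpha})\OPT-3\eps K .
\]

\emph{Repairing the size.} Draw a fresh $\theta$. By dynamic programming, find a vector $\theta'$ that minimizes $\sum_{i\colon\theta_i'\ne\theta_i}c_i^{\theta_i}$ subject to $\sum_i|P_i^{\theta_i'}|=s$. Return $W=\bigcup_iP_i^{\theta_i'}$, which is feasible. The value $f(W)$ is at least $\hat f(X_{T+1})$ minus the caps of the replaced entries. By Lemma~\ref{lem:repair} and $K\le2\OPT$,
\[
\E f(W)\ge(1-e^{-\alpha}-10\eps)\OPT .
\]
The solver makes $m^{O(q)}$ calls to the solvers of the children. We apply it at all $d+1$ levels, with $\eps/(10(d+1))$ in place of $\eps$.
\end{proof}

\section{Hardness for Chamberlin--Courant}

\begin{theorem}\label{thm:hard}
For each $d\ge1$ and $\eps>0$, it is NP-hard to approximate \DCWD{} within $\rho_d+\eps$ for the CC objective and depth at most $d$. This holds even if each label has at most two allowed cardinalities.
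\end{theorem}

Thus Theorem~\ref{thm:cov} is optimal unless $\mathrm{NP}\subseteq\mathrm{BPP}$, and the ratio in Theorem~\ref{thm:qp} is optimal unless NP has randomized quasi-polynomial-time algorithms.

We use the hardness of \textsc{Label Cover} in the following form \citep{Raz,Feige}. For each $\delta>0$ there are finite sets $\Sigma$ and $\Gamma$ and a polynomial-time algorithm that turns a Boolean formula into a biregular bipartite graph with sides $A$ and $B$ and a map $\pi_{aw}\colon\Sigma\to\Gamma$ for each edge $aw$. An assignment of symbols $\sigma_a\in\Sigma$ and $\gamma_w\in\Gamma$ satisfies the edge $aw$ if $\pi_{aw}(\sigma_a)=\gamma_w$. If the formula is satisfiable, then some assignment satisfies all the edges. Otherwise, no assignment satisfies more than a $\delta$ fraction of them.

The next lemma uses the construction of \citet{Feige}, analyzed in the manner of \citet{DMMS}. We include its proof because we need the bound $\Delta$.

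\begin{lemma}\label{lem:outer}
For each $\eps>0$ there are a constant $\Delta$ and a polynomial-time algorithm that turns a formula into a number $h$ and a family of at least $h$ subsets of a universe $E$, with each element in at most $\Delta$ sets, such that:
\begin{enumerate}
\item If the formula is satisfiable, then some $h$ sets cover $E$.
\item Otherwise, for any $h$ chosen sets and any $p\in[0,1]$, the average of $(1-p)^{\mu(e)}$ over $e\in E$ is at least $e^{-p}-\eps$. Here $\mu(e)$ counts the chosen sets that contain the element $e$, and $0^0=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an integer $r\ge2$. The elements are the tuples $(w,a_1,\dots,a_r,x)$, where $w\in B$, the $a_j$ are neighbors of $w$ (with repetitions allowed), and $x\colon\Gamma\to[r]$. There is one set for each $(a,\sigma)\in A\times\Sigma$. It contains a tuple if, for some $j$, we have $a_j=a$ and $x(\pi_{aw}(\sigma))=j$. Put $h=|A|$ and $\Delta=r|\Sigma|$. For an assignment that satisfies all the edges, the sets $(a,\sigma_a)$ cover every tuple: take $j=x(\gamma_w)$.

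Suppose that the formula is unsatisfiable. For a choice of $h$ sets, let $L_a$ be the list of symbols chosen with $a$. Take a uniformly random element, and let $N=\sum_j|L_{a_j}|$. By biregularity, $\E N=r$. A \emph{clash} occurs if $\pi_{a_jw}(L_{a_j})$ and $\pi_{a_{j'}w}(L_{a_{j'}})$ intersect for some $j\ne j'$.

Consider the assignment that gives each $a$ a random symbol from its list and, independently, gives each $w$ the image of a random symbol from the list of a random neighbor. Empty lists are handled arbitrarily. This assignment shows that, for any $D$, a fixed pair $j\ne j'$ clashes with both lists of size at most $D$ with probability at most $D^2\delta$. Together with Markov's inequality for $N$, this bounds the probability of a clash by $r/D+r^2D^2\delta$.

Fix $w,a_1,\dots,a_r$ with no clash. Let $n_\gamma$ count the pairs $(j,\sigma)$ with $\sigma\in L_{a_j}$ and $\pi_{a_jw}(\sigma)=\gamma$. All these pairs have the same index $j_\gamma$. So $\mu\le\sum_\gamma n_\gamma\mathbf1[x(\gamma)=j_\gamma]$, and by convexity
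\[
\E_x(1-p)^\mu\ge\prod_\gamma\Bigl(1-\frac1r+\frac{(1-p)^{n_\gamma}}r\Bigr)\ge\prod_\gamma(1-p/r)^{n_\gamma}=(1-p/r)^N .
\]
By Jensen's inequality, the overall average is at least $(1-p/r)^r-r/D-r^2D^2\delta$. It remains to choose $r$, then $D$, and then $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We first work with approval ballots; a voter is \emph{covered} if she approves a committee member. We show by induction on $d\ge0$ that, for each $\eps>0$, a formula can be turned in polynomial time into a feasible instance of depth at most $d$ with the following properties. Each allowed set has the form $\{0,z\}$. If the formula is satisfiable, then some feasible committee covers all the voters. Otherwise, each feasible committee covers at most a $\rho_d+\eps$ fraction of them. For $d=0$, this is Lemma~\ref{lem:outer} with $p=1$, where the sets are the candidates and the elements are the voters.

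For $d\ge1$ and small $\eps$, take the instance for depth $d-1$, with voter set $V'$ and committee size $k'$. Take also the set system of Lemma~\ref{lem:outer} for the same formula. For each set $X$ of the system, make a copy of the candidates and labels of the instance. Give all the candidates in this copy a new label with allowed set $\{0,k'\}$. Put $k=hk'$. Since zero is always allowed, a feasible committee consists of feasible committees in exactly $h$ copies, and every such union is feasible.

The voters are the tuples $(e,v_1,\dots,v_\Delta)\in E\times(V')^\Delta$, of which there are polynomially many. Number the sets that contain $e$. If $X$ is the $j$th of them, then this voter approves those candidates in copy $X$ that $v_j$ approves. She approves no other candidates.

If the formula is satisfiable, then we choose $h$ sets that cover $E$, and in each of their copies a committee that covers $V'$. This covers all the voters. Otherwise, the committee in each chosen copy covers at most a fraction $p=\rho_{d-1}+\eps$ of $V'$. The coordinates $v_j$ of a random voter are independent, so at least a $(1-p)^{\mu(e)}$ fraction of the voters with first coordinate $e$ are uncovered. By Lemma~\ref{lem:outer}, the covered fraction is at most $1-e^{-p}+\eps\le\rho_d+2\eps$. Rescaling $\eps$ completes the induction.

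To pass to rankings, suppose that there are $m'$ candidates. Add $z=\lceil m'/\eps\rceil$ dummy candidates, whose only label is a new one with allowed set $\{0\}$. Each voter ranks her approved candidates first, then the dummies, and then the rest. A covered voter contributes between $z$ and $z+m'$ points, and an uncovered one contributes fewer than $m'$. So the optimal average score is at least $z$ for a satisfiable formula, and at most $(\rho_d+2\eps)z$ for an unsatisfiable one. We rescale $\eps$ once more.
\end{proof}

\section{Labels of Unbounded Depth}

Since $\rho_d\to0$, Theorem~\ref{thm:hard} rules out every constant ratio for general $1$-laminar labelings, unless $\mathrm P=\mathrm{NP}$. To find the right order, we compare \DCWD{} with the problem of finding a source--sink path in a layered digraph that maximizes a monotone submodular function of its vertices. Assume the projection games conjecture and $\mathrm{NP}\not\subseteq\bigcap_{\delta>0}\mathrm{ZPTIME}(2^{n^\delta})$. Then this path problem has no quasi-polynomial-time $\omega(\log\log N/\log N)$-approximation on $N$-vertex graphs \citep[Theorem~28 and the proof of Theorem~6]{CRSVZ}.

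\begin{theorem}\label{thm:deep}
\DCWD{} with a monotone submodular objective and a $1$-laminar labeling has a deterministic quasi-polynomial-time $\Omega(\log\log m/\log m)$-approximation. Under the above assumptions, this order is optimal.
\end{theorem}
\begin{proof}
List the candidates in depth-first order, always visiting a child with the most candidates first. We decide on their membership in this order. The \emph{state} records, for each node that has both finished and unfinished children, the number of members below its finished children. For such a node, the next candidate lies below a child that holds at most half of the node's candidates. So there are at most $\log_2m$ such nodes. The state and the next decision determine the next state and the counts of all the nodes that finish, whose constraints can then be checked. Thus feasible committees correspond to the source--sink paths of a layered digraph with $m$ layers of arcs and $m^{O(\log m)}$ vertices.

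We apply the recursive greedy algorithm of \citet{CP}. Guess vertices that cut the optimal path into at most $\lceil\log_2m\rceil$ pieces of nearly equal length. Solve the pieces recursively, each with the objective conditioned on the earlier solutions; single arcs are solved exactly. If each piece $O_j$ is approximated within $\alpha$, then the union $S$ of the solutions satisfies $f(S)\ge\alpha\sum_jf(O_j|S)\ge\alpha(\OPT-f(S))$. So each level adds at most one to $1/\alpha$. There are $O(\log m/\log\log m)$ levels, and the running time is quasi-polynomial.

For the converse, take an $N$-vertex digraph with layers $V_0=\{v_0\},V_1,\dots,V_H=\{v_H\}$. Give the vertices in each layer distinct numbers $\iota(v)$, taken from $[N]$ in even layers and from $(N+1)\cdot[N]$ in odd ones. For two given consecutive layers, the difference $\iota(v)-\iota(u)$ determines the pair $(u,v)$. Let $B=4(N+1)^2$. We use three kinds of labels:
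\begin{itemize}
\item Each arc $(u,v)$ gets a group of $B+\iota(v)-\iota(u)$ candidates, of which either none or all must be elected.
\item The groups of the arcs entering $V_j$ must together receive between $3B/4$ and $5B/4$ seats. This forces exactly one of them to be elected.
\item The groups of the arcs entering $V_1\cup\dots\cup V_j$ must together receive $jB+\iota(v)-\iota(v_0)$ seats, for some $v\in V_j$.
\end{itemize}
This labeling is $1$-laminar. Put $k=HB+\iota(v_H)-\iota(v_0)$. The last kind of label specifies a vertex in each layer, and the size of the $j$th elected group forces its arc to join the specified vertices. So the feasible committees are exactly the source--sink paths. The value of a set of candidates is defined as the value of the set of endpoints of the arcs whose groups it meets. This objective is monotone and submodular, and $m$ is polynomial in $N$.
\end{proof}

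\section{Related Work}

The model is due to \citet{BFILS}. \citet{CHV} independently studied interval constraints. For disjoint groups they obtain the ratio $1-1/e$ and show that it is optimal, even for CC. Interval constraints on top of a matroid are studied by \citet{MST} and \citet{CRSVZ}. The results of these three papers do not cover allowed sets with gaps.

The closest algorithms are those for submodular orienteering. For fixed depth, feasible committees are paths in a layered digraph of polynomial size. One therefore gets roughly logarithmic guarantees in quasi-polynomial time \citep{CP}. In polynomial time one gets the ratio $m^{-\eps}$ \citep{RZ} and, most recently, $2^{-O(\sqrt{\log m\log\log m})}$ \citep{Roh}. The combinatorial algorithm of \citet{RZ} also keeps the best partial solution for each state of a dynamic program. Lemma~\ref{lem:scan} adds the observation that, when the state is a sum, the steps may be taken in random order. The analysis of Theorem~\ref{thm:poly} resembles that of residual random greedy \citep{BFNS}.

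The recurrence leading to $1-e^{-\alpha}$ is the one of the continuous greedy method \citep{CCPV}. Lemma~\ref{lem:color} rests on the duality between entropy subadditivity and Brascamp--Lieb inequalities \citep{CCE}; \citet{BC} prove sharp inequalities of this kind for permutations. The step-by-step coupling in Lemma~\ref{lem:repair} is in the spirit of \citet{Mar}. On the hardness side, \citet{DMMS} and \citet{BFF} prove tight bounds for concave coverage objectives under a cardinality constraint, and composing gap instances along a tree is an idea used by \citet{HK}.

\begin{table}[ht]
\centering
\begin{tabular}{llccc}
\toprule
Objective & Depth & Polynomial time & Quasi-polynomial time & Hard to exceed\\
\midrule
CC, coverage & $d$ & $\rho_d$ & $\rho_d$ & $\rho_d$\\
submodular & $d$ & $1/(d+\frac e{e-1})$ & $\rho_d$ & $\rho_d$\\
submodular & unbounded & --- & $\Omega(\frac{\log\log m}{\log m})$ & $O(\frac{\log\log m}{\log m})$\\
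\bottomrule
\end{tabular}
\caption{Approximation ratios for $1$-laminar labelings with independent constraints. The first two rows hold for each fixed $d\ge1$, up to an arbitrarily small additive constant. The hardness in the last row relies on the assumptions of Theorem~\ref{thm:deep}.}
\label{table}
\end{table}

\section{Conclusion}

We have shown that, when the allowed numbers of seats may have gaps, each level of a label hierarchy turns the achievable ratio $\alpha$ into exactly $1-e^{-\alpha}$. For coverage objectives this determines the approximability in randomized polynomial time at every fixed depth. For general submodular objectives it determines the approximability in quasi-polynomial time, and our polynomial-time ratio is within a factor of two of the threshold. Closing this last gap is the main remaining question. The exponents of our running times also grow quickly with $d$ and $1/\eps$, so faster and deterministic algorithms would be of interest.

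\end{document}
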